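\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Sparse strong multiplicity one]{Sparse strong multiplicity one for analytic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of frequencies is called determining for a class of closed Riemannian manifolds if two members of the class whose Laplace spectra agree on this set must be isospectral. We prove that for real-analytic manifolds of odd dimension, any sequence of intervals tending to infinity is determining, however widely spaced, once their lengths grow faster than the logarithm of their positions. We also prove that the spectrum of such a manifold is determined by the singularities of its wave trace. Nothing is assumed about the curvature or the geodesic flow.
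\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold, not necessarily connected, of dimension $n\ge 2$. List the eigenvalues of its Laplacian $\Delta$ with multiplicity as $0=\lambda_1\le\lambda_2\le\cdots$ and call the numbers $r_k=\sqrt{\lambda_k}$ its frequencies. We write $m(r)$ for the multiplicity of $r$ as a frequency and $N(r)=\#\{k:r_k\le r\}$. When we compare two manifolds $M_1,M_2$, these functions carry the corresponding subscripts. The manifolds are isospectral if $m_1=m_2$. In his 1982 problem list \cite{Yau}, Yau asked, in the setting of plane domains, whether two spectra that agree with finitely many exceptions are equal, and what happens when the exceptions are infinite in number but rare. By analogy with the theory of automorphic forms, positive results of this type are known as strong multiplicity one theorems.

The underlying problem is to decide which parts of a spectrum determine the rest. Let us call $\Omega\subset[0,\infty)$ \textit{determining} for a class of manifolds if any two members of the class with $m_1=m_2$ on $\Omega$ are isospectral. Partial agreement is known to force isospectrality in the following situations:
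\begin{enumerate}
\item there are finitely many exceptions, and the manifolds are modelled on a common symmetric space of non-compact type \cite{BR} or a common compact normal homogeneous space \cite{LM};
\item there are finitely many exceptions and $n$ is odd (this is folklore: the heat trace expansion then contains no integer powers of $t$);
\item the manifolds are hyperbolic and $\sum_{r\le T}|m_1(r)-m_2(r)|=o(T)$, by work of Kelmer \cite{Kelmer}; and,
\item the manifolds are hyperbolic surfaces and a long enough initial segment of the spectra agrees, the length depending on the genus and injectivity radius \cite{BC}.
\end{enumerate}
All of these results except $(2)$ concern locally homogeneous metrics, and $(2)$ needs all but finitely many eigenvalues. Sparse spectral data on general manifolds have been studied by Feizmohammadi and Krupchyk \cite{FK}, but their data include information about eigenfunctions. For a general class of variable curvature metrics, we know of no earlier result in which a density zero set of eigenvalues determines the others.

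A closely related problem concerns the wave trace
\[
w(t)=\sum_k\cos(r_kt).
\]
This distribution is singular only at $0$ and at plus or minus the lengths of closed geodesics \cite{Chazarain}, \cite{DG}. Much of inverse spectral theory uses the spectrum only through these singularities (see the survey \cite{Zelditch}), and one would like to know whether anything is lost in doing so. Zelditch raised this issue for the Penrose--Lifshits domains, which are pairs of smooth plane domains that cannot be told apart by their periodic billiard trajectories. Fulling and Kuchment \cite{FuK} showed that such pairs are generically not isospectral.

Here we treat both problems for all real-analytic manifolds of odd dimension. From now on `analytic' means real-analytic, and refers to both the manifold and the metric. Our main theorem says that a difference between two such spectra must show itself in every window of logarithmic length.

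\begin{theorem}\label{thm.main}
Let $M_1,M_2$ be closed analytic Riemannian manifolds of odd dimension $n$ that are not isospectral. Then there are $C,T_0>1$ such that
\begin{equation}\label{eq.main}
\int_{T-C\log T}^{T+C\log T}|N_1(r)-N_2(r)-c|\,dr\ \ge\ T^{-C}
\quad\text{for all } T\ge T_0 \text{ and } c\in\R.
\end{equation}
In particular, each of these intervals contains a frequency $r$ with $m_1(r)\ne m_2(r)$.

Consequently, whenever $T_j\to\infty$ and $H_j/\log T_j\to\infty$, the set of $r\ge0$ lying in $\bigcup_j[T_j-H_j,T_j+H_j]$ is determining for closed analytic $n$-manifolds.
\end{theorem}

\begin{remark}
The determining sets do not depend on the manifolds, and the $T_j$ may grow as quickly as we please. The theorem also shows that $m_1(r)\neq m_2(r)$ for at least a constant times $T/\log T$ frequencies $r\le T$, when $T$ is large. Both this count and the window length are optimal up to the factor $\log T$, by Example \ref{ex.flat}.
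\end{remark}

In terms of the ordered eigenvalues we obtain the following.

\begin{corollary}\label{cor.index}
Let $n$ be odd, let $k_j\to\infty$ be any sequence of positive integers and set
\[
E=\bigcup_j\left\{k\in\Z: k_j\le k\le k_j+k_j^{1-1/n}(\log k_j)^2\right\}.
\]
If two closed analytic $n$-manifolds satisfy $\lambda_k(M_1)=\lambda_k(M_2)$ for all $k\in E$, then they are isospectral. It is enough that $\lambda_k(M_1)-\lambda_k(M_2)=O(k^{-A})$ on $E$ for every $A>0$.
\end{corollary}

When $k_{j+1}\ge 2k_j$ the set $E$ has density zero, so the eigenvalues about which nothing is assumed have density one. The second problem has the following answer.

\begin{theorem}\label{thm.wave}
Two closed analytic Riemannian manifolds of odd dimension $n$ whose wave traces differ by a $C^\infty$ function on $\R$ are isospectral.
\end{theorem}

Neither \eqref{eq.main} nor Theorem \ref{thm.wave} holds for all smooth metrics (Example \ref{ex.smooth}). In even dimensions our results are partial, and we do not settle Yau's question there or for plane domains. In the last section we prove that Theorem \ref{thm.main} holds in every dimension for analytic manifolds without conjugate points whose universal covers have no $L^2$ eigenfunctions. This includes non-positively curved locally symmetric manifolds of any rank. For hyperbolic manifolds we go further and obtain Kelmer's linear bound in every window of length at least $C\log\log T$.

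\subsection{Ideas behind the proof}
The main step is a description of the wave trace of an arbitrary analytic metric. The trace formula of Duistermaat and Guillemin \cite{DG} assumes that the closed geodesics form clean families, and it identifies each singularity only up to a smooth error. We need to allow any degeneracy, and we need the error to be analytic. We therefore work with constructible functions, which are built from subanalytic functions and their logarithms. Comte, Lion and Rolin \cite{CLR} showed that these arise as integrals of subanalytic functions, and Cluckers and Miller \cite{CM} showed that they are stable under integration. For short times the wave kernel is given by Hadamard's convergent series, and after a mild smoothing it is constructible. We reach long times by composing short time kernels, a device that Colin de Verdi\`ere \cite{CdV} used for the heat equation. The outcome is that on any bounded interval $w$ is a derivative of a constructible function. At each point it therefore has one-sided \textit{convergent} expansions in powers and logarithms, like those of Jeanquartier \cite{Jeanquartier} for integrals over the fibres of an analytic function.

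Such expansions lead to a dichotomy for $w_1-w_2$. If it fails to be analytic at some point, then its localised Fourier transform has a non-zero leading term. It is then bounded below by a power of $T$ at \textit{every} large frequency $T$, which is why the windows can be placed anywhere. If it is analytic everywhere, then it is determined by its germ at $0$. In odd dimensions a parity argument, the wave version of the one behind $(2)$ above, shows that this germ vanishes.

\subsection{Organisation of the paper}\label{sec.organ}
Section \ref{sec.prelim} collects what we need about constructible functions and the wave equation. The proof occupies Section \ref{sec.proof} and has three steps:
\begin{enumerate}
\item In Section \ref{sec.cons} we show that the wave trace is locally a derivative of a constructible function (Proposition \ref{prop.cons}).
\item In Section \ref{sec.windows} we show that \eqref{eq.main} holds unless $w_1-w_2$ is analytic on $\R$ (Proposition \ref{prop.window}).
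\item In Section \ref{sec.conclude} we use the parity of $n$, for the first time, to deduce the results above.
\end{enumerate}
Section \ref{sec.gen} contains the results in even dimensions and the examples.

\section{Preliminaries}\label{sec.prelim}

We write $\widehat f(\xi)=\int f(s)e^{-is\xi}\,ds$. A quantity is $O(T^{-\infty})$ if it is $O(T^{-A})$ for every $A$.

\subsection{Constructible functions}
We call a set or function \textit{subanalytic} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\mathrm{an}}$; see \cite{vdD}, \cite{vdDM}. The class contains all semialgebraic sets and functions. It is closed under Boolean operations, sums, products and composition. A function that is analytic near a compact semianalytic set is subanalytic on that set.

\begin{definition}
A real function on a subanalytic set is \textit{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions.
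\end{definition}

A function that is constructible on each member of a finite subanalytic partition of its domain is constructible. The essential property is stability under integration.

\begin{theorem}[{\cite[Theorem 1.3]{CM}}]\label{thm.cm}
Let $P$ be a subanalytic set and let $f$ be constructible on $P\times\R^d$. If $f(x,\cdot)$ is integrable for every $x\in P$, then $x\mapsto\int_{\R^d}f(x,y)\,dy$ is constructible on $P$.
\end{theorem}

In one variable these functions have a simple form.

\begin{lemma}\label{lem.exp}
Let $F$ be a continuous constructible function on an open interval containing $a$. There are integers $q\ge1$, $J\ge0$ such that for all small $s>0$
\begin{equation}\label{eq.exp}
F(a\pm s)=\sum_{j=0}^J(\log s)^j\sum_{k=0}^\infty c^{\pm}_{k,j}\,s^{k/q},
\end{equation}
where the inner sums are convergent power series in $s^{1/q}$. If $F$ is $C^\infty$ near $a$, then it is analytic at $a$.
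\end{lemma}

\begin{proof}
A subanalytic function of one variable is given on each side of $a$ by a convergent Puiseux series with finitely many negative powers \cite{vdD}. If it is positive, its logarithm is a multiple of $\log s$ plus a convergent power series in a root of $s$. Taking sums and products gives \eqref{eq.exp}, except that finitely many $k<0$ might occur. The functions $s^{k/q}(\log s)^j$ have pairwise different orders of magnitude as $s\to0$, so boundedness of $F$ excludes $k<0$.

For the same reason, an asymptotic expansion in these functions is unique. If $F$ is smooth, both series in \eqref{eq.exp} must therefore be the Taylor series of $F$ at $a$, evaluated at $\pm s$. Hence the Taylor series converges to $F$ near $a$.
\end{proof}

To use these notions on an analytic $n$-manifold we work in charts. A \textit{piece} is a set $\phi(A)$, where $\phi$ is an analytic chart defined near a closed ball in $\R^n$ and $A$ is a subanalytic subset of that ball. Functions on products of pieces are called subanalytic or constructible if they are so in these charts. Every compact set lies in a finite disjoint union of pieces: cover it by finitely many closed coordinate balls and take successive differences. The volume density of an analytic metric is subanalytic on each piece, so Theorem \ref{thm.cm} applies to integration over products of pieces.

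\subsection{Spectral measures and the wave kernel}\label{sec.wave}
Let $M$ be a closed connected analytic Riemannian $n$-manifold, and let $X$ be either $M$ or its universal cover. The second case is needed only for Theorem \ref{thm.ncp}. Write $d=d(x,y)$ for the distance on $X$ and $\Delta$ for its Laplacian. By partitioning $M$ into finitely many pieces and lifting them, we obtain a fundamental domain $\Fc\subset X$ that is a finite disjoint union of pieces.

The following facts are standard; see \cite{Atiyah} for the trace on a covering. If $h$ is a bounded Borel function on $[0,\infty)$ with $h(r)=O(r^{-l})$ for some $l>n$, then $h(\sqrt\Delta)$ has a bounded continuous kernel, and
\[
\tr h(\sqrt\Delta):=\int_{\Fc}h(\sqrt\Delta)(x,x)\,dx=\int h\,d\mu.
\]
Here $\mu$ is a positive measure on $[0,\infty)$, independent of $h$, with $\mu([0,r])=O(r^n)$ as $r\to\infty$. It has an atom at $r$ exactly when $r^2$ is an $L^2$ eigenvalue. If $X=M$ then $\mu=\sum_k\delta_{r_k}$.

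Define $w(t)=\int\cos(tr)\,d\mu(r)$. This is an even tempered distribution which determines $\mu$, and it is the wave trace when $X=M$. For even integers $p>n$ set
\[
W_p(t)=\int_{(1,\infty)}r^{-p}\cos(tr)\,d\mu(r).
\]
This function is real, even and continuous, and
\begin{equation}\label{eq.prim}
w=(-1)^{p/2}\,W_p^{(p)}+\text{an entire function}.
\end{equation}

Let $R_\alpha(z)=z_+^\alpha/\Gamma(\alpha+1)$ for $\alpha>-1$, and extend this family of distributions to all $\alpha\in\R$ by $R_\alpha'=R_{\alpha-1}$. We use the convergence of Hadamard's series for analytic metrics \cite{Hadamard}. See \cite{Friedlander} for a modern account and \cite[Section 17.4]{H3} for the construction in this notation.

\begin{theorem}[Hadamard]\label{thm.had}
There are $C_0>0$ and real-valued analytic functions $u_j$, $j\ge0$, near the diagonal of $M\times M$ with the following properties. They extend holomorphically to a common complex neighbourhood of the diagonal, on which $|u_j|\le C_0^{j+1}j!$. For all sufficiently small $\delta>0$, the distribution kernel of $\sin(t\sqrt\Delta)/\sqrt\Delta$ on $0<t<\delta$ is
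\[
S(t,x,y)=\sum_{j=0}^\infty u_j(x,y)\,R_{j-(n-1)/2}(t^2-d^2).
\]
\end{theorem}

We fix such a $\delta$, less than half the injectivity radius of $M$, so small that $C_0\delta^2<1$ and the $u_j$ are defined near $\{d\le\delta\}$. By finite propagation speed the same formula holds on $X$. The function
\[
U(x,y,z)=\sum_{j=0}^\infty \frac{u_j(x,y)\,z^j}{\Gamma(j+(n+3)/2)}
\]
is analytic near $\{d\le\delta,\ |z|\le\delta^2\}$, and $d^2$ is analytic on $\{d<2\delta\}$. With $\Dc=(2t)^{-1}\partial_t$, Theorem \ref{thm.had} says that for $0<t<\delta$
\begin{equation}\label{eq.G}
S=\Dc^nG,\qquad G(t,x,y)=(t^2-d^2)_+^{(n+1)/2}\,U(x,y,t^2-d^2),
\end{equation}
where $G=0$ for $d\ge t$. The function $G$ is continuous, and it is subanalytic on $(0,\delta)\times Y\times Y'$ for any pieces $Y,Y'\subset X$.

\begin{lemma}\label{lem.zero}
There is a function $g$, analytic near $[-\delta^2,\delta^2]$, such that $w(t)=t^{-n}g(t^2)$ for $0<t<\delta$. Moreover $W_p$ is constructible on $[-\delta/2,\delta/2]$ for every even $p>n$.
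\end{lemma}

\begin{proof}
For $0<t<\delta$ the kernel $\partial_tS$ of $\cos(t\sqrt\Delta)$ is smooth in the region $d<t$. Hence on this interval
\[
w(t)=\partial_t\,\Dc^n\left(t^{n+1}\int_\Fc U(x,x,t^2)\,dx\right).
\]
The operators $\Dc$ and $\partial_t$ send $t^a$ times an analytic function of $t^2$ to an expression of the same form, with $a$ lowered by $2$ and by $1$ respectively. This proves the first claim.

Now integrate \eqref{eq.prim} $p$ times. On $(0,\delta/2]$ we find that $W_p$ is the sum of a function analytic near $[0,\delta/2]$, a Laurent polynomial, and a polynomial times $\log t$. This is constructible, and $W_p$ is even.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

We now carry out the three steps listed in Section \ref{sec.organ}.

\subsection{Constructibility of the wave trace}\label{sec.cons}
We keep the notation of Section \ref{sec.wave}, and begin with short times.

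\begin{lemma}\label{lem.kernel}
Let $b$ be an even semialgebraic function of class $C^{n+1}$ supported in $[-\delta/4,\delta/4]$. For $|t|\le\delta/2$ let $K_t(x,y)$ be the kernel of
\[
B_t=\widehat b(\sqrt\Delta)\cos(t\sqrt\Delta).
\]
Then $K_t$ is bounded, continuous, and zero for $d\ge\delta$. For any pieces $Y,Y'\subset X$, the function $(t,x,y)\mapsto K_t(x,y)$ is constructible on the subset of $[-\delta/2,\delta/2]\times Y\times Y'$ where $x\ne y$.
\end{lemma}

\begin{proof}
The kernel is bounded and continuous because $\widehat b(r)=O(r^{-n-1})$. The function $f_t(s)=\frac12(b(s-t)+b(s+t))$ is even and supported in $|s|\le3\delta/4$, and
\[
\widehat b(r)\cos(tr)=\widehat{f_t}(r)=-2\int_0^\delta f_t'(s)\,\frac{\sin(sr)}{r}\,ds.
\]
Replace $r$ by $\sqrt\Delta$ and pair the kernels with a test function in $(x,y)$ supported away from the diagonal. The pairings of $S$ and $G$ with this test function vanish for small $s$. We can therefore use \eqref{eq.G} and integrate by parts $n$ times without boundary terms. Writing $\Dc^*v=-\partial_s(v/2s)$, we obtain
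\begin{equation}\label{eq.K}
K_t(x,y)=-2\int_0^\delta\big((\Dc^*)^nf_t'\big)(s)\,G(s,x,y)\,ds\qquad(x\ne y).
\end{equation}
This holds pointwise, since both sides are continuous off the diagonal. It shows that $K_t=0$ for $d\ge\delta$.

The first factor of the integrand in \eqref{eq.K} is semialgebraic in $(t,s)$ and the second is subanalytic. For fixed $t$ and $x\neq y$, the integrand is continuous with compact support in $(0,\delta)$. So Theorem \ref{thm.cm} applies.
\end{proof}

\begin{proposition}\label{prop.cons}
For every $L>0$, the function $W_p$ is constructible on $[-L,L]$ for all sufficiently large even $p$.
\end{proposition}

\begin{proof}
It is enough to find one such $p$. Indeed
\[
W_{p+2}(t)=W_{p+2}(0)-\int_0^t(t-s)W_p(s)\,ds,
\]
so Theorem \ref{thm.cm} then gives all larger even values.

Choose an integer $J\ge2$ with $J\delta/2\ge L$ and an even integer $l\ge n+3$. Set
\[
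p=lJ,\qquad \eta=\frac{\delta}{2p}.
\]
Let $b$ be the $l$-fold convolution power of the uniform probability density on $[-\eta,\eta]$. It is even, piecewise polynomial and of class $C^{l-2}$. Its support is $[-l\eta,l\eta]\subset[-\delta/4,\delta/4]$. Thus Lemma \ref{lem.kernel} applies, and $\widehat b(r)=(\sin(\eta r)/\eta r)^l$.

We first show that
\[
\Phi(t)=\int\widehat b(r)^J\cos(tr)\,d\mu(r)
\]
is constructible on $[-L,L]$. There are constants $a_j$, the coefficients of a Chebyshev polynomial, with $\cos(J\theta)=\sum_{j=0}^Ja_j\cos^j\theta$. Hence
\[
\Phi(Jt)=\sum_{j=0}^Ja_j\tr\big(B_t^{\,j}B_0^{\,J-j}\big)\qquad\text{for }|t|\le\delta/2.
\]
Each trace on the right has the form
\[
\int_{\Fc\times X^{J-1}}K_{t_1}(x_1,x_2)K_{t_2}(x_2,x_3)\cdots K_{t_J}(x_J,x_1)\,dx_1\cdots dx_J,
\]
where each $t_i$ is $t$ or $0$. The integrand is bounded, and it vanishes unless all the $x_i$ lie within distance $J\delta$ of $\Fc$. The integral is therefore a finite sum of integrals over products of pieces, chosen independently of $t$. Since $J\ge2$, the set where two cyclically consecutive points coincide is a subanalytic null set, and we discard it. On what remains the integrand is constructible in $(t,x_1,\dots,x_J)$ by Lemma \ref{lem.kernel}. Theorem \ref{thm.cm} now shows that $\Phi$ is constructible on $[-J\delta/2,J\delta/2]\supset[-L,L]$.

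It remains to remove the smoothing. Let $\Phi_1$ be defined like $\Phi$, but with the integral restricted to $r>1$. As $\Phi-\Phi_1$ is entire, $\Phi_1$ is also constructible on $[-L,L]$. Expanding $\sin^p(\eta r)$ by the binomial theorem, and using that $p$ is even, we get
\[
(2i\eta)^p\,\Phi_1(t)=\sum_{j=0}^p(-1)^j\binom pj W_p\big(t+(p-2j)\eta\big).
\]
Since $p\eta=\delta/2$, this can be rewritten as
\begin{equation}\label{eq.rec}
W_p(\tau)=(2i\eta)^p\,\Phi_1(\tau-\delta/2)-\sum_{j=1}^p(-1)^j\binom pjW_p(\tau-2j\eta).
\end{equation}
Suppose that $W_p$ is constructible on $[-\delta/2,a]$, where $\delta/2\le a<L$. For $a\le\tau\le\min(a+2\eta,L)$, we have $\tau-\delta/2\in[0,L]$ and $\tau-2j\eta\in[-\delta/2,a]$ for $1\le j\le p$. So \eqref{eq.rec} shows that $W_p$ is constructible on $[-\delta/2,\min(a+2\eta,L)]$. By Lemma \ref{lem.zero} we may start with $a=\delta/2$, and we reach $L$ after finitely many steps. As $W_p$ is even, the proof is complete.
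\end{proof}

By summing over components, Lemma \ref{lem.zero} and Proposition \ref{prop.cons} also hold when $X=M$ is disconnected.

\subsection{Detecting a singularity in every window}\label{sec.windows}
The Fourier transform of a general non-smooth function can be very small along a sequence of frequencies. The next lemma rules this out at an isolated singularity of a constructible function.

\begin{lemma}\label{lem.lower}
Let $F$ be continuous and constructible near $a$, and not analytic at $a$. Let $\chi\in C_c^\infty(\R)$ be real, equal to $1$ near $0$, and have sufficiently small support. Then there is $\beta>0$ such that
\[
I(T)=\int F(t)\chi(t-a)e^{iTt}\,dt
\]
satisfies $|I(T)|\ge T^{-\beta}$ for all large $T$.
\end{lemma}

\begin{proof}
We may assume that $a=0$ and that $\chi$ is supported in an open interval on which \eqref{eq.exp} is valid. Fix an integer $A\ge1$. On each side of $0$, subtract from $F$ the terms of \eqref{eq.exp} with $k/q\le A+1$. The remainder and its first $A$ derivatives tend to zero at $0$. It is therefore of class $C^A$, and contributes $O(T^{-A})$ to $I(T)$.

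For the subtracted terms we use the classical formula
\[
\int_0^\infty s^\alpha(\log s)^j\chi(\pm s)e^{\pm iTs}\,ds
=\partial_\alpha^j\Big(\Gamma(\alpha+1)e^{\pm i\pi(\alpha+1)/2}\,T^{-\alpha-1}\Big)+O(T^{-\infty}),
\]
valid for $\alpha>-1$. The main term is the Fourier transform of $s_+^\alpha(\log s)^j$ \cite[Example 7.1.17]{H1}, and the part cut off by $1-\chi$ is estimated by integration by parts. Thus there are polynomials $P_k$, independent of $A$, with
\[
I(T)=\sum_{0\le k\le q(A+1)}P_k(\log T)\,T^{-k/q-1}+O(T^{-A}).
\]

Suppose that every $P_k$ vanishes. Then $I(T)=O(T^{-\infty})$ as $T\to+\infty$, and also $I(-T)=\overline{I(T)}$. So $\chi F$ is smooth, and Lemma \ref{lem.exp} implies that $F$ is analytic at $0$, a contradiction. Hence there is a least $k$ with $P_k\ne0$. Taking $A$ large, we see that $\beta=k/q+2$ has the required property.
\end{proof}

To pass from this to short windows we use the cut-off functions of Ehrenpreis, which are made by repeated convolution (compare \cite[Section 1.4]{H1}).

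\begin{proposition}\label{prop.window}
Let $M_1,M_2$ be closed analytic Riemannian manifolds of any dimension $n$, with wave traces $w_1,w_2$. If $w_1-w_2$ is not an analytic function on $\R$, then \eqref{eq.main} holds for some $C,T_0>1$.
\end{proposition}

\begin{proof}
Suppose that $w_1-w_2$ is not analytic at $a$, and put $D=N_1-N_2$. By Proposition \ref{prop.cons} there is an even $p>n$ for which
\[
F(t)=\int_{(1,\infty)}r^{-p}\cos(tr)\,dD(r)
\]
is constructible near $a$. By \eqref{eq.prim}, $F$ is not analytic at $a$.

Take $\epsilon>0$ small, so that in particular $F$ is smooth on $0<|t-a|<5\epsilon$. Choose a real even smooth function $\chi$ that equals $1$ on $[-2\epsilon,2\epsilon]$ and is supported in $[-3\epsilon,3\epsilon]$. Let $\beta$ be given by Lemma \ref{lem.lower}. For large $T$ set
\[
\nu=\lceil(\beta+1)\log T\rceil,\qquad H=e\nu/\epsilon.
\]
Let $\chi_\nu$ be the result of convolving $\chi$ with the uniform probability measure on $[-\epsilon/\nu,\epsilon/\nu]$ a total of $\nu$ times. Then $\chi_\nu$ is even, equals $1$ on $[-\epsilon,\epsilon]$, and is supported in $[-4\epsilon,4\epsilon]$. Each of its derivatives is bounded uniformly in $\nu$. Furthermore
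\begin{equation}\label{eq.decay}
|\widehat{\chi_\nu}(\xi)|=|\widehat\chi(\xi)|\left|\frac{\sin(\epsilon\xi/\nu)}{\epsilon\xi/\nu}\right|^\nu\le\|\chi\|_{L^1}\,T^{-\beta-1}\qquad\text{for }|\xi|\ge H.
\end{equation}
In the rest of the proof, implied constants are independent of $T$ and $c$.

The function $\chi_\nu-\chi$ is supported in $\epsilon\le|s|\le4\epsilon$, where $F(a+s)$ is smooth. Integration by parts shows that replacing $\chi$ by $\chi_\nu$ changes $I(T)$ by $O(T^{-\infty})$. So for large $T$
\begin{equation}\label{eq.psi}
\left|\int_{(1,\infty)}\psi\,dD\right|\ge\tfrac12T^{-\beta},
\quad\text{where}\quad
\psi(r)=r^{-p}\int\cos(tr)\chi_\nu(t-a)e^{iTt}\,dt.
\end{equation}
From its definition, $\psi'=O(1)$ on $[1,\infty)$ and
\[
|\psi(r)|\le\tfrac12r^{-p}\big(|\widehat{\chi_\nu}(T-r)|+|\widehat{\chi_\nu}(T+r)|\big).
\]
We may assume that $T>2H+2$. Then \eqref{eq.decay} gives
\begin{equation}\label{eq.tail}
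\psi(r)=O(r^{-p}\,T^{-\beta-1})\qquad\text{for } r\ge1,\ |r-T|\ge H.
\end{equation}
Since $p>n$, the frequencies outside $(T-H,T+H]$ contribute $O(T^{-\beta-1})$ to the first integral in \eqref{eq.psi}.

Now let $c\in\R$. In bounding $\int_{T-H}^{T+H}|D-c|\,dr$ from below, we may assume that $c$ lies between the least and greatest values of $D$ on $[T-H,T+H]$. Then $D-c=O(T^n)$ on this interval. Integration by parts gives
\[
\int_{(T-H,T+H]}\psi\,dD=\Big[\psi\cdot(D-c)\Big]_{T-H}^{T+H}-\int_{T-H}^{T+H}\psi'(r)(D(r)-c)\,dr,
\]
and the boundary terms are $O(T^{-\beta-1})$ by \eqref{eq.tail}. Altogether
\[
\tfrac12T^{-\beta}\le O(T^{-\beta-1})+O\left(\int_{T-H}^{T+H}|D(r)-c|\,dr\right).
\]
So the last integral is at least $T^{-\beta-1}$ for all large $T$. As $H=O(\log T)$, this proves \eqref{eq.main}.
\end{proof}

\subsection{Concluding the proof}\label{sec.conclude}
It remains to deal with the case where the wave traces differ by an analytic function.

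\begin{lemma}\label{lem.parity}
Let $M_1,M_2$ be closed analytic Riemannian manifolds of odd dimension $n$. If $w_1-w_2$ is analytic on $\R$, then $M_1$ and $M_2$ are isospectral.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.zero}, for small $t>0$ we have
\[
t^n(w_1-w_2)(t)=g_1(t^2)-g_2(t^2).
\]
Both sides are analytic at $0$, so the identity holds on a neighbourhood of $0$. The left side is odd and the right side is even, so both vanish there. By analyticity $w_1=w_2$ on $\R$, and hence $m_1=m_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.parity}, $w_1-w_2$ is not analytic on $\R$. So Proposition \ref{prop.window} gives \eqref{eq.main}. If $m_1=m_2$ on one of the intervals in \eqref{eq.main}, then $N_1-N_2$ is constant there, and choosing this constant as $c$ gives a contradiction. Finally, $[T_j-H_j,T_j+H_j]$ contains such an interval when $j$ is large.
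\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.index}]
Let $k_j$ be large and let $k_j'\le 2k_j$ be the last index in the $j$th block of $E$. Set
\[
I_j=\Big[\max_i r_{k_j}(M_i),\ \min_i r_{k_j'}(M_i)\Big).
\]
For $k_j\le k\le k_j'$ the frequencies $r_k(M_i)$ are comparable to $k_j^{1/n}$, and the hypothesis gives $r_k(M_1)-r_k(M_2)=O(k_j^{-\infty})$. By the sharp Weyl law \cite{H68}, a unit interval at this height contains $O(k_j^{1-1/n})$ frequencies. Hence the length of $I_j$ is at least a positive constant times $(\log k_j)^2$. Its midpoint $T_j$ is comparable to $k_j^{1/n}$.

For $r\in I_j$, an index outside the block is counted by both or neither of $N_1(r)$ and $N_2(r)$. Therefore
\[
\int_{I_j}|N_1-N_2|\,dr\le\sum_{k=k_j}^{k_j'}|r_k(M_1)-r_k(M_2)|=O(T_j^{-\infty}).
\]
For any $C$, this contradicts \eqref{eq.main} with $c=0$ and $T=T_j$ once $j$ is large. So the manifolds are isospectral.
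\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wave}]
Fix $L>0$. For large even $p$, the difference of the functions $W_p$ of the two manifolds is constructible on $[-L,L]$ by Proposition \ref{prop.cons}. It is smooth by \eqref{eq.prim}, and hence analytic on $(-L,L)$ by Lemma \ref{lem.exp}. As $L$ is arbitrary, $w_1-w_2$ is analytic on $\R$. Now apply Lemma \ref{lem.parity}.
\end{proof}

\section{Generalisations}\label{sec.gen}

Of the three steps above, only the last depends on the parity of $n$. Some further input is needed in even dimensions, because the analogous statement fails for other natural operators. For example, on the round $2$-sphere the Hodge Laplacians on functions and on $(1,0)$-forms have the same spectrum apart from the eigenvalue $0$. When there are no conjugate points we can identify the only possible obstruction.

\begin{theorem}\label{thm.ncp}
Let $M_1,M_2$ be closed connected analytic Riemannian $n$-manifolds without conjugate points. Let $\widetilde\mu_1,\widetilde\mu_2$ be the spectral measures of their universal covers, as in Section \ref{sec.wave}. Then either \eqref{eq.main} holds for some $C,T_0>1$, or
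\[
m_1(r)-m_2(r)=\widetilde\mu_1(\{r\})-\widetilde\mu_2(\{r\})\qquad\text{for all }r\ge0.
\]
In particular, the conclusions of Theorem \ref{thm.main} and Corollary \ref{cor.index} hold in every dimension for the class of such manifolds whose universal covers have no $L^2$ eigenfunctions.
\end{theorem}

\begin{proof}
Let $\widetilde w_i(t)=\int\cos(tr)\,d\widetilde\mu_i(r)$. As there are no conjugate points, the wave kernel of the universal cover is smooth off the set $\{d(x,y)=|t|\}$ \cite{Berard}. So $\widetilde w_i$ is smooth on $\R\setminus\{0\}$. By \eqref{eq.prim}, Proposition \ref{prop.cons} and Lemma \ref{lem.exp}, it is analytic there. By finite propagation speed, $w_i=\widetilde w_i$ as distributions on a neighbourhood of $0$.

If \eqref{eq.main} fails for all $C,T_0$, then $w_1-w_2$ is analytic by Proposition \ref{prop.window}. The distribution $(w_1-w_2)-(\widetilde w_1-\widetilde w_2)$ then vanishes near $0$ and is analytic on both open half-lines. So it vanishes identically. Inverting the Fourier transform and comparing atoms gives the stated formula. If there are no $L^2$ eigenfunctions, its right side is zero.
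\end{proof}

\begin{remark}
A simply connected symmetric space of non-positive curvature has no $L^2$ eigenfunctions, by the Plancherel theorem \cite[Chapter III]{Helgason}. So the last statement applies to all closed connected locally symmetric manifolds of non-positive curvature. They may have any rank, and need not be modelled on the same symmetric space.
\end{remark}

For hyperbolic manifolds, the exact trace formula allows much shorter windows and gives a linear number of discrepancies in each. The case $H=T$ below recovers Kelmer's theorem for the Laplacian on functions \cite{Kelmer}. Our argument is of the same kind as his, with a test function that decays doubly exponentially. Intervals of length $\log\log T$ also appear in the work of Srinivas \cite{Srinivas} on distinct zeros of $L$-functions.

\begin{theorem}\label{thm.hyp}
Let $M_1,M_2$ be closed connected hyperbolic $n$-manifolds that are not isospectral. There are $c,C>0$ such that for all large $T$ and all $H$ with $C\log\log T\le H\le T$,
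\[
\sum_{|r-T|\le H}|m_1(r)-m_2(r)|\ge cH.
\]
\end{theorem}

\begin{proof}
Put $\rho=(n-1)/2$ and write $r_k^2=\rho^2+s_k^2$ with $s_k\in[0,\infty)\cup i(0,\rho]$. Let $h$ be an even entire function that decays faster than any power in the strip $|\operatorname{Im}s|\le\rho+1$. The Selberg trace formula \cite{Gangolli} for $M_i$ has the form
\begin{equation}\label{eq.selberg}
\sum_kh(s_k)=\vol(M_i)\int_\R h(s)P(s)\,ds+\sum_\ell A_i(\ell)\,\widehat h(\ell).
\end{equation}
Here $P\ge0$ is even, depends only on $n$, and is comparable to $|s|^{n-1}$ for large $|s|$. The variable $\ell$ runs over the lengths of closed geodesics of $M_1$ and $M_2$. These form a closed discrete subset of $\R$ contained in $(0,\infty)$, and $\sum_\ell|A_i(\ell)|e^{-(\rho+1)\ell}<\infty$.

If the volumes differ, set $\ell_0=0$. Otherwise choose $\ell_0$ with $A_1(\ell_0)\neq A_2(\ell_0)$. Such a length exists, since if not then \eqref{eq.selberg} would give equal heat traces.

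Let $\theta=1/(\rho+1)$, and let $\kappa(s)$ be the multiple of $\exp(-\cosh\theta s)$ with integral $1$ over $\R$. It decays doubly exponentially in the strip, so shifting the contour gives $\widehat\kappa(u)=O(e^{-(\rho+1)|u|})$. Set $\varphi=\kappa*\mathbf 1_{[-H/2,H/2]}$. Then $0\le\varphi\le1$ on $\R$ and, uniformly in $H$, the function $\varphi$ is bounded in the strip and
\[
\widehat\varphi(0)=H,\qquad \widehat\varphi(u)=O\big(|u|^{-1}e^{-(\rho+1)|u|}\big).
\]
We apply \eqref{eq.selberg} to $h(s)=h_0(s)+h_0(-s)$, where $h_0(s)=\varphi(s-T)e^{i\ell_0s}$, and subtract the two formulae. Note that $|\widehat{h_0}(u)|=|\widehat\varphi(u-\ell_0)|$.

On the right side, the lengths $\ell\ne\ell_0$ contribute $O(1)$. If the volumes agree, the remaining term has modulus $|A_1(\ell_0)-A_2(\ell_0)|H+O(1)$. If they differ, the remaining term is a fixed non-zero multiple of $\int\varphi(s-T)P(s)\,ds$. This integral is at least a positive constant times $H$, because $H\le T$ and $\varphi\ge1/4$ on $[-H/2,H/2]$ for large $H$. In both cases the right side has modulus at least $c'H-O(1)$ with $c'>0$.

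On the left side, the finitely many imaginary $s_k$ contribute $O(1)$. The real $s_k$ with $|r_k-T|\le H$ contribute at most $2\sum_{|r-T|\le H}|m_1(r)-m_2(r)|$. Now let $s_k$ be real with $y=|r_k-T|>H\ge4\rho$. Since $|r_k-s_k|\le\rho$, we have $|\pm s_k-T|-H/2\ge y/4$, and so
\[
|h(s_k)|\le2\int_{y/4}^\infty\kappa(s)\,ds=O\big(\exp(-\tfrac12e^{\theta y/4})\big).
\]
By the Weyl law, these terms contribute at most a constant times
\[
\sum_{j\ge\lfloor H\rfloor}(T+j)^n\exp(-\tfrac12e^{\theta j/4}).
\]
This is $O(1)$ when $H\ge C\log\log T$ and $C$ is large. Comparing the two sides proves the theorem.
\end{proof}

We finish with two examples that mark the limits of Theorem \ref{thm.main}. The first shows that one cannot allow an arbitrary exceptional set of density zero.

\begin{example}\label{ex.flat}
Let $M_1,M_2$ be the quotients of the flat torus $\R^3/(\Z\times2\Z\times\Z)$ by the free involutions
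\[
\sigma_1(x,y,z)=(x+\tfrac12,-y,-z),\qquad\sigma_2(x,y,z)=(-x,y+1,-z).
\]
If $V_r$ is the eigenspace of the torus with frequency $r$, then
\[
m_i(r)=\tfrac12\big(\dim V_r+\tr(\sigma_i|V_r)\big).
\]
Only exponentials whose wave vector lies on the axis of $\sigma_i$ contribute to the trace. Hence $m_1(r)=m_2(r)$ for $r\notin\pi\Z$, and $m_1-m_2$ is bounded. On the other hand $m_1(\pi)=1$ and $m_2(\pi)=0$.

So these manifolds are not isospectral, although only $O(T)$ of the roughly $T^3$ frequencies below $T$ are unmatched. The windows in Theorem \ref{thm.main} therefore cannot have length tending to zero. We do not know whether a constant length, depending on the manifolds, always suffices.
\end{example}

The second example, which uses disconnected manifolds, shows that analyticity cannot be dropped from \eqref{eq.main} or from Theorem \ref{thm.wave}.

\begin{example}\label{ex.smooth}
Fix a smooth non-zero function $u\ge0$ supported in $(0,1/8)$. For $\theta\in[1/4,1/2]$, let $f_\theta$ be the $1$-periodic function equal to $1+u(x)+u(x-\theta)$ on $[0,1]$. Let $Y_\theta$ be $\R/2\Z\times\R^2/\Z^2$ with the metric $dx^2+f_\theta(x)^2|dy|^2$, and let $Z_\theta$ be its quotient by $(x,y)\mapsto(x+1,-y)$. For $\theta\ne\theta'$ put
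\[
M_1=Z_\theta\sqcup Z_\theta\sqcup Y_{\theta'},\qquad M_2=Z_{\theta'}\sqcup Z_{\theta'}\sqcup Y_\theta.
\]
The involution exchanges the non-zero Fourier modes in $y$ in pairs. So these modes make the same contribution to the spectra of $Y_\theta$ and $Z_\theta\sqcup Z_\theta$. On the zero mode, the Laplacian is unitarily equivalent to the Hill operator $-\partial_x^2+f_\theta''/f_\theta$. Let $P_\theta$ and $Q_\theta$ be its periodic and antiperiodic spectra on $[0,1]$. The zero mode contributes $P_\theta$ to $Z_\theta$ and $P_\theta\sqcup Q_\theta$ to $Y_\theta$. Thus the spectrum of $M_2$ is obtained from that of $M_1$ by replacing one copy of $P_\theta$ with $P_{\theta'}$, and $Q_{\theta'}$ with $Q_\theta$.

The periodic and antiperiodic eigenvalues of a smooth Hill operator have complete asymptotic expansions, with coefficients determined by integrals of polynomials in the potential and its derivatives \cite{Marchenko}. These integrals do not depend on $\theta$. So the replacement moves each frequency $r$ by $O(r^{-\infty})$. Hence $w_1-w_2$ is smooth, and \eqref{eq.main} fails with $c=0$.

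Suppose that $M_1$ and $M_2$ were isospectral. The periodic and antiperiodic spectra of a Hill operator are disjoint, so we would have $P_\theta=P_{\theta'}$. The two operators would then have the same discriminant. For $r>0$, write the transfer matrix of the potential $u''/(1+u)$ in the basis $e^{\pm irx}$ as $\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{smallmatrix}\right)$. Multiplying transfer matrices over one period shows that the discriminant at $r^2$ is
\[
2\operatorname{Re}\big(\alpha(r)^2e^{ir}\big)+2|\beta(r)|^2\cos\big((1-2\theta)r\big).
\]
A non-zero compactly supported potential is not reflectionless \cite{DT}, so $\beta\ne0$ on some open interval. The discriminants for $\theta$ and $\theta'$ therefore differ, and $M_1,M_2$ are not isospectral.
\end{example}

\end{document}
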